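# Non-canonical equilibrium distribution beyond the Lévy approximation

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a particle that exerts a feedback on a generator of intermittent two-state fluctuations. Annunziato, Grigolini and West argued that for weak feedback this system reaches a Lévy rather than a Tsallis equilibrium. They left large distances and strong feedback without a theory. We prove that for weak feedback the equilibrium density is the Lévy density multiplied by $1+\gamma|x|/W$, where $W$ is the free speed and $\gamma$ the feedback strength. The relative error vanishes uniformly on the whole line, apart from two shrinking windows at $x=\pm W/\gamma$, and we determine its exact order. For arbitrary feedback we find the threshold at which equilibrium disappears, the exponent of the tails, and the exponent of two singular peaks. The equilibrium is therefore not a Tsallis distribution at any feedback strength, and Lévy statistics describe only its central part.

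## I. INTRODUCTION

The question of what replaces the canonical distribution when the bath has no finite correlation time has received an entropic and a dynamical answer. The two differ mainly in the shape of the distribution, so choosing between them requires control of the whole density. We first review these answers and the later work, and then state our purpose.

### A. Entropic and dynamical approaches

Maximizing the entropy of Tsallis [1] gives densities of the form

$$p_q(x)\propto\left[1+B|x|^{j}\right]^{-1/(q-1)},\qquad j=1\text{ or }2,\quad q>1. \tag{1}$$

West and Seshadri (WS) [2] found instead that a linear Langevin equation with Lévy noise has a Lévy stable equilibrium, $p_{\rm WS}$; see also Ref. [3].

Annunziato, Grigolini and West [4] tested the two proposals on a model in which the particle modifies the velocity states of its own bath. Linear response arguments and simulations led them to $p_{\rm WS}$ for weak feedback, with no error estimate. They suspected that the region of large distances is not stationary. They also left open whether stronger feedback might produce Eq. (1).

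### B. Rare sojourns and weak confinement

The Lévy center of a free Lévy walk is now known to coexist with a non-normalizable tail [5], generated by a single long sojourn [6]. The weak-confinement limit between walls is treated in Ref. [7].

The closest recent work is that of Bianucci and Mannella [8]. They consider renewal forcing with a drift that acts continuously, and derive the singularities, edges and tails of the stationary density at fixed parameters. Their representation of the stationary state through the age of the current sojourn is the analog of our Eq. (11). They also separate the contributions of past and current long sojourns.

For Euler schemes with Pareto noise and deterministic time steps, Chen *et al.* [9] obtained the optimal rate of convergence to the stable equilibrium in Wasserstein distance. That distance does not control the relative error of a density.

To our knowledge, neither a uniform relative estimate nor a theory of strong feedback is available for the model of Ref. [4].

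### C. Purpose of the present paper

Our main purpose is to prove that, for weak feedback,

$$p_{\rm eq}(x)=\left(1+\frac{\gamma|x|}{W}\right)p_{\rm WS}(x)\,[1+O(\delta)],\qquad \delta\asymp(\gamma\bar T)^{\min(\beta,1-\beta)/(1+\beta)}. \tag{2}$$

Here $\bar T$ is the mean sojourn time, $\beta\in(0,1)$ is the decay exponent of the bath correlation, and $\asymp$ means that the ratio is bounded above and below. The estimate is uniform from the origin to infinity, outside two narrow windows, and the order of $\delta$ is optimal.

Section II defines the model. Section III treats arbitrary feedback by applying the theory of random affine maps [10–12]. Section IV proves Eq. (2), and Section V compares it with the earlier proposals.

## II. DYNAMICAL MODEL

### A. Diffusion with feedback

In the model of Ref. [4] the sojourn times are independent, with density

$$\psi(\tau)=\frac{\alpha(\beta\bar T)^{\alpha}}{(\beta\bar T+\tau)^{1+\alpha}},\qquad \alpha=1+\beta. \tag{3}$$

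A sojourn starting at $x_k$ has velocity $\sigma W-\gamma x_k$, where $\sigma=\pm1$ is an independent fair sign. This velocity is kept until the sojourn ends.

We set $y=\gamma x/W$ and measure time in units of $1/\gamma$. Apart from $\beta$, the only parameter is then $\epsilon=\gamma\beta\bar T$. The positions at the ends of the sojourns obey

$$y_{k}=(1-\theta_k)\,y_{k-1}+\sigma_k\theta_k . \tag{4}$$

The rescaled duration $\theta$ has mean $m=\epsilon/\beta$. Its density $f$, and the stationary density $g$ of the age $A$ of the current sojourn, are

$$f(u)=\frac{\alpha\epsilon^\alpha}{(\epsilon+u)^{1+\alpha}},\qquad g(u)=\frac{\beta\epsilon^\beta}{(\epsilon+u)^{1+\beta}}, \tag{5}$$

for $u>0$, and zero otherwise.

### B. Evolution of densities

Motion for a time $u$ with sign $\sigma$ transforms a density $v$ into

$$T_u^\sigma v(y)=\frac1{|1-u|}\,v\!\left(\frac{y-\sigma u}{1-u}\right).$$

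We write $T_u=\frac12(T_u^++T_u^-)$ and define

$$\mathcal P=\int f(u)\,T_u\,du,\qquad \mathcal A=\int g(u)\,T_u\,du .$$

Both operators preserve positivity and mass. Using the starting point $z$ as integration variable gives, for any weight $\phi$,

$$\int\phi(u)\,T_u^\sigma v(y)\,du=\int \frac{\phi(u)}{|\sigma-z|}\,v(z)\,dz,\qquad u=\frac{y-z}{\sigma-z},\qquad |\sigma-y|=|1-u|\,|\sigma-z| . \tag{6}$$

### C. The stochastic approximation

Let $\ell=\epsilon^{\beta/\alpha}$. In our units the WS density $L$, with the width used in Ref. [4], has Fourier transform

$$\hat L(k)=e^{-b|\ell k|^\alpha},\qquad b=\alpha^{-1}\Gamma(1-\beta)\sin(\pi\beta/2).$$

Put $\rho=\ell+|y|$ and $G=\ell^\alpha\rho^{-1-\alpha}$. The standard expansions of stable densities [13] give $L\asymp G$, $|L'|\le CG/\rho$, $|L''|\le CG/\rho^2$, and

$$L(y)=\tfrac12\beta\ell^\alpha|y|^{-1-\alpha}\left[1+O\big((\ell/|y|)^\alpha\big)\right],\qquad |y|\ge\ell . \tag{7}$$

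Taking Fourier transforms, one checks that

$$m\,(yL)'+\int_0^\infty f_0(u)\,\Delta_uL\,du=0, \tag{8}$$

where $f_0(u)=\alpha\epsilon^\alpha u^{-1-\alpha}$ and $\Delta_uL=\frac12[L(y+u)+L(y-u)]-L(y)$.

## III. THEORETICAL PREDICTION FOR ARBITRARY FEEDBACK

Define

$$H(s)=\langle|1-\theta|^s\rangle,\qquad -1<s<\alpha, \tag{9}$$

and let $\epsilon_c$ solve

$$\mathrm{P.V.}\int_0^{1+1/\epsilon_c}\frac{v^\beta}{1-v}\,dv=0 . \tag{10}$$

We prove three statements.

**(i)** The root $\epsilon_c$ is unique and exceeds 1. For $\epsilon\ge\epsilon_c$, $|y(t)|\to\infty$ in probability. For $\epsilon<\epsilon_c$, from any initial position, $y(t)$ converges in law to

$$Y=(1-A)Z+\sigma A,\qquad Z=\sum_{j\ge1}\sigma_j\theta_j\Pi_{j-1},\qquad \Pi_n=\prod_{j\le n}(1-\theta_j), \tag{11}$$

with $A$, $\sigma$ and $Z$ independent.

**(ii)** For $\epsilon<\epsilon_c$ the equation $H(\kappa)=1$ has a unique positive root, and as $y\to\infty$

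$$\Pr(|Y|>y)\sim\begin{cases}\epsilon^\beta\langle|1-Z|^\beta\rangle\,y^{-\beta},&\epsilon<1,\\ C\,y^{-\beta}\ln y,&\epsilon=1,\\ C\,y^{-\kappa},\ \text{ with }\kappa<\beta,&1<\epsilon<\epsilon_c .\end{cases} \tag{12}$$

**(iii)** For $\epsilon<\epsilon_c$ the equation $H(-\mu)=2$ has a unique root in $(0,1)$, and as $r\to0$

$$\Pr(|Y\mp1|<r)\sim C\,r^\mu . \tag{13}$$

The constants $C$ in Eqs. (12) and (13) are positive and depend on $\beta$ and $\epsilon$.

### A. Existence of equilibrium

Let $\lambda=\langle\ln|1-\theta|\rangle=H'(0)$ and $v_0=1+1/\epsilon$. Integration by parts, followed by the substitution $v=(1+\epsilon)/(\epsilon+u)$, gives

$$\lambda=v_0^{-\alpha}\ \mathrm{P.V.}\int_0^{v_0}\frac{v^\beta}{1-v}\,dv .$$

The integral decreases strictly from $+\infty$ to $-\infty$ as $v_0$ runs over $(1,\infty)$. Thus $\epsilon_c$ is unique, and $\lambda<0$ exactly when $\epsilon<\epsilon_c$.

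The substitution $v=(1-u)/(\epsilon+u)$ gives

$$H(\beta)=\frac{\alpha\epsilon^\alpha}{1+\epsilon}\int_{-1}^{1/\epsilon}|v|^\beta dv=\frac{1+\epsilon^\alpha}{1+\epsilon}. \tag{14}$$

At $\epsilon=1$ we have $H(\beta)=H(0)=1$. Strict convexity of $H$ then yields $\lambda<0$, so that $\epsilon_c>1$.

Let $N_t$ be the number of sojourns completed by time $t$, and $A_t$ the age of the current one. Reversing the order of the completed sojourns changes neither $N_t$, nor $A_t$, nor the joint law. Hence $y(t)$ has the law of

$$(1-A_t)\Big[\Pi_{N_t}y_0+\sum_{j\le N_t}\sigma_j\theta_j\Pi_{j-1}\Big]+\sigma A_t . \tag{15}$$

By the renewal theorem [14], $A_t$ converges in law to $A$. This remains true after conditioning on any fixed number of initial sojourns.

If $\lambda<0$, then $\Pi_n$ decays exponentially and the bracket converges almost surely to $Z$. This proves Eq. (11). It also shows that the law of $Z$ is the only stationary law of Eq. (4).

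If $\lambda\ge0$, then $\limsup|\Pi_n|=\infty$ almost surely. By the conditional Borel–Cantelli lemma, for every $K$ infinitely many coefficients $\theta_j\Pi_{j-1}$ exceed $K$ in modulus. A sum with independent fair signs and $n$ such coefficients falls in a given interval of length $2K$ with probability $O(n^{-1/2})$ [15]. Conditioning on the durations, we see that the bracket diverges in probability. Since $A$ has no atom at 1, so does $y(t)$. This proves (i); the corresponding discrete-time dichotomy is a case of Ref. [12].

One step of Eq. (4) gives an absolutely continuous law unless the starting point equals $\sigma$. Stationarity then gives $\Pr(Z=\pm1)=\frac12\Pr(Z=\pm1)$, so these probabilities vanish. Therefore $Z$ and $Y$ have densities $\nu$ and $p$, and

$$\nu=\mathcal P\nu,\qquad p=\mathcal A\nu . \tag{16}$$

### B. Tails and peaks

We use two published results.

*Kesten–Goldie* ([10]; [11], Theorem 4.1). Let $X$ have the law of $UX+V$, with $(U,V)$ independent of $X$. Suppose that for some $s>0$ we have $\langle|U|^s\rangle=1$ and that $\langle|U|^s\ln^+|U|\rangle$ and $\langle|V|^s\rangle$ are finite. Suppose also that $\ln|U|$ is non-arithmetic given $U\neq0$, and that no constant $c$ satisfies $Uc+V=c$ almost surely. Then $\Pr(|X|>x)\sim Cx^{-s}$ with $C>0$.

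*Breiman* [16]. Let $X,X'\geq0$ be independent, with $\Pr(X>x)\sim Cx^{-s}$ and $X'$ having a finite moment of some order greater than $s$. Then $\Pr(XX'>x)\sim C\langle X'^s\rangle x^{-s}$.

The convex function $H$ diverges at $-1$ and at $\alpha$, and $H'(0)<0$. Hence $\kappa$ and $\mu$ exist and are unique. The first result, applied to Eq. (4), gives $\Pr(|Z|>y)\sim Cy^{-\kappa}$. By Eq. (14), $\kappa-\beta$ has the sign of $1-\epsilon$.

Now $Y-\sigma=(Z-\sigma)(1-A)$, and $\Pr(|1-A|>y)\sim\epsilon^\beta y^{-\beta}$. For $\epsilon\ne1$, Breiman's result gives Eq. (12). For $\epsilon=1$, conditioning on $A$ gives a constant times $y^{-\beta}\langle|1-A|^\beta\,1_{A<y}\rangle$ to leading order. This average grows as $\ln y$, which completes (ii).

For (iii), take $X=1/|Z-1|$. A step with $\sigma=+1$ multiplies $X$ by $1/|1-\theta|$. After a step with $\sigma=-1$ the position $Z_-$ has a bounded density near 1, by Eq. (6), because $f(u)|1-u|$ is bounded.

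Thus $X$ has the law of $UX+V$, where $(U,V)$ equals $(1/|1-\theta|,0)$ or $(0,1/|Z_--1|)$ with equal probabilities, $Z_-$ being an independent copy. We have $\langle U^\mu\rangle=H(-\mu)/2=1$, and $\langle V^\mu\rangle<\infty$ since $\mu<1$. Hence $\Pr(|Z-1|<r)\sim Cr^\mu$.

Finally consider $Y$. For $\sigma=+1$ we apply Breiman's result, noting that $1/|1-A|$ has all moments of order below 1. For $\sigma=-1$ the density near 1 is again bounded. This proves Eq. (13) at $+1$, and symmetry gives it at $-1$.

## IV. THEORETICAL PREDICTION FOR WEAK FEEDBACK

Let $r=\big||y|-1\big|$ and

$$\delta=\ell+\epsilon/\ell^2\asymp\epsilon^{\min(\beta,1-\beta)/\alpha}.$$

Our main result is the following. *Fix $0<a\le\beta^2/4$. For all sufficiently small $\epsilon$ and all $y\ne\pm1$,*

$$\left|\frac{p(y)}{(1+|y|)L(y)}-1\right|\le C\left(\delta+\epsilon^\beta r^{-a}\right). \tag{17}$$

*Moreover, for each fixed $n\ge1$,*

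$$c\,\delta\le\sup_{r\ge\epsilon^n}\left|\frac{p(y)}{(1+|y|)L(y)}-1\right|\le C\delta . \tag{18}$$

From now on $C$ and $c$ denote positive constants depending only on $\beta$, $a$ and $n$. Some window around $y=\pm1$ must be excluded in Eq. (18), because of Eq. (13).

We first show that $L$ nearly solves $\nu=\mathcal P\nu$. Fourier analysis then controls $\nu-L$ near the origin, and a comparison argument extends the control to the whole line. The factor $1+|y|$ appears in the last step, when $\mathcal A$ is applied.

### A. Short and long sojourns

Given $y$, we call a sojourn short if $u\le h$ and long otherwise, where $h=\frac18\min(\rho,1)$. We shall repeatedly use

$$h(1+|y|)\asymp\rho,\qquad \epsilon^\alpha\rho^{-1-\alpha}=\epsilon G,\qquad \epsilon^\beta\rho^{-1-\beta}=\rho G,\qquad \ell^\alpha h^{-\beta}\le C\ell,\qquad \int|z|L\,dz=c\ell .$$

A short sojourn ending at $y$ starts within $\rho/3$ of $y$. If $|v^{(j)}|\le V\rho^{-j}$ on that interval for $j=0,1,2$, Taylor's formula gives

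$$T_uv=v+u\,(yv)'+O(Vu^2/h^2),\qquad u\le h. \tag{19}$$

For long sojourns, let $(\phi,s)$ stand for $(f,\alpha)$ or $(g,\beta)$, so that $\phi(u)\le C\epsilon^su^{-1-s}$. By Eq. (6), the kernel of $\int_h^\infty\phi\, T_u\,du$ is

$$K_\phi(z,y)=\frac12\sum_\sigma \frac{\phi(u)\,1_{u>h}}{|\sigma-z|}.$$

For $u>h$ we have $|\sigma-z|+|\sigma-y|\le(2+u)|\sigma-z|\le3u|\sigma-z|/h$. Therefore

$$K_\phi\le C\epsilon^sh^{-1-s}\sum_\sigma\frac{|\sigma-z|^s}{(|\sigma-z|+|\sigma-y|)^{1+s}} . \tag{20}$$

In particular,

$$K_f\le C\epsilon G,\qquad K_g\le C\rho G,\qquad |z|\le\tfrac12 . \tag{21}$$

Next put $\Omega=r^{-a}+r^a$, and suppose that $0\le v(z)\le C\ell^\alpha|z|^{-1-\alpha}\Omega(z)$ for $|z|>\frac12$. Then

$$\int_{|z|>1/2}K_fv\,dz\le C\epsilon G\,\ell^\alpha\Omega,\qquad \int_{|z|>1/2}K_gv\,dz\le C\rho G\,\ell^\alpha(1+r^{-a}). \tag{22}$$

To see this, insert Eq. (20) and omit the common factor $\epsilon^sh^{-1-s}\ell^\alpha$. The neighborhood of $z=\sigma$ contributes at most

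$$C\int_0^{1}\frac{x^{s-a}\,dx}{(x+|\sigma-y|)^{1+s}}\le C\min\left(|\sigma-y|^{-a},|\sigma-y|^{-1-s}\right).$$

The remaining range contributes at most $C\int_1^\infty z^{s+a-1-\alpha}(z+|y|)^{-1-s}dz$. This is $O((1+|y|)^{a-1-s})$ for $s=\alpha$ and $O((1+|y|)^{-1-s})$ for $s=\beta$, which gives Eq. (22).

### B. The defect of the WS density

Let $R=\mathcal PL-L$ and $D_u=T_uL-\frac12\sum_\sigma L(y-\sigma u)$. By Eq. (8), $R=R_0+R_1$, where

$$R_0=\int_0^\infty(f-f_0)\,\Delta_uL\,du,\qquad R_1=\int_0^\infty fD_u\,du-m(yL)' .$$

We claim that

$$|R_0|\le C\epsilon G\,\epsilon/\ell^2,\qquad |R_1|\le C\epsilon G\,(\ell+\ell^\alpha\Omega). \tag{23}$$

For $R_0$ we use $0\le f_0-f\le Cf_0\min(1,\epsilon/u)$. If $u\le\rho/2$, then $|\Delta_uL|\le CGu^2/\rho^2$, and this range contributes at most $C\epsilon^2G/\rho^2$. Since $\int L=1$ and $G\le1/\rho$, the range $u>\rho/2$ contributes at most

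$$C\epsilon^{1+\alpha}\left(\rho^{-2-\alpha}+G\rho^{-1-\alpha}\right)\le C\epsilon^2G/\rho .$$

As $\rho\ge\ell$, the first bound follows.

For $R_1$, consider first $u\le h$. We have

$$(1-u)^{-1}L\big(x/(1-u)\big)-L(x)=u\,(xL)'+O\big(u^2G(x)\big).$$

Evaluating this at $x=y-\sigma u$ gives $D_u=u(yL)'+O(Gu^2/h)$. The short sojourns therefore reproduce $m(yL)'$ up to an error $CG\epsilon^\alpha h^{-\beta}\le C\epsilon G\ell$. This error includes the omitted term $(yL)'\int_h^\infty uf\,du$.

The long sojourns contribute $\int(K_f-K_0)L\,dz$, with $K_0=\frac12f(|y-z|)1_{|y-z|>h}$. For $|z|\le\frac12$ only $\sigma=\mathrm{sgn}(y-z)$ occurs in $K_f$, and $u=|y-z|/(1-\sigma z)$. There are three ranges of $z$ to consider.

1. Suppose $|z|\le\frac12$ and the two cutoffs agree. Then $|uf'|\le Cf$ and Eq. (21) give $|K_f-K_0|\le C|z|\epsilon G$. The contribution is at most $C\epsilon G\ell$.

2. Suppose $|z|\le\frac12$ and the cutoffs disagree. Then $\big||y-z|-h\big|\le h|z|$, which forces $|y|<1$, $|z|\le2\rho$ and $L(z)\le CG$. This set has length at most $C\rho^2$, and both kernels are at most $C\epsilon G$ on it. The contribution is at most $C\epsilon G\cdot G\rho^2\le C\epsilon G\ell$.

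3. For $|z|>\frac12$, Eq. (22) bounds the $K_f$ term. Where $|y-z|\ge\rho/4$ we have $K_0\le C\epsilon G$, and the mass of $L$ is at most $C\ell^\alpha$. Where $|y-z|<\rho/4$ we have $h\ge1/20$, so that $\int K_0\,dz\le C\epsilon^\alpha$, and $L(z)\le CG$. The $K_0$ term is thus at most $C\epsilon G\ell^\alpha$.

This proves Eq. (23).

### C. The central region

The difference $d=\nu-L$ satisfies $d=\mathcal Pd+R$. We show that

$$|d(y)|\le C\delta/\ell,\qquad |y|\le\tfrac12 . \tag{24}$$

Equation (23) and $\int R=0$ give $|\hat R(k)|\le C\epsilon\delta\min(1,\ell|k|)$. Moreover,

$$\hat d(k)=\left\langle\cos(k\theta)\,\hat d\big(k(1-\theta)\big)\right\rangle+\hat R(k). \tag{25}$$

For small $\epsilon$ we have $\langle|1-\theta|\rangle=1-m+O(\epsilon^\alpha)\le1-m/2$. Thus $\langle|Z|\rangle\le2$, and $\sup|\hat d(k)/k|$ is finite. Dividing Eq. (25) by $|k|$ and taking the supremum yields

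$$|\hat d(k)|\le C\delta\,\ell|k| . \tag{26}$$

For large $k$ we use the damping by the cosine. Define

$$\omega(k)=\Pr(|k|\theta>2)=\left(1+2/|\epsilon k|\right)^{-\alpha}.$$

Because $f$ decreases, $|k|\theta$ lies in $[1,2]$ modulo $\pi$ with probability at least $\omega(k)/\pi$. Hence $\langle|\cos k\theta|\rangle\le1-c\,\omega(k)$.

Let $k_0=N/\ell$, so that $\omega(k_0)\asymp N^\alpha\epsilon$, and put $\omega_*(k)=\omega(\max(|k|,k_0))$. For $|k|\ge k_0$, the ratio $\omega(k)/\omega_*(k(1-\theta))$ is at most $(1-\theta)^{-\alpha}\le1+C\theta$ when $\theta\le\frac12$. Otherwise it is at most $\omega(k)/\omega(k_0)$, and this case has probability $O(\epsilon^\alpha)$. Consequently

$$\left\langle\frac{|\cos k\theta|\,\omega(k)}{\omega_*(k(1-\theta))}\right\rangle\le1-c\,\omega(k)+C\epsilon+C\epsilon^\beta\omega(k)\le1-\frac c2\,\omega(k),$$

once $N$ is fixed large enough and $\epsilon$ is small.

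The quantity $Q=\sup\omega_*|\hat d|$ is finite. Equation (25) gives, for $|k|\ge k_0$,

$$\omega|\hat d|\le Q-\omega\,(cQ/2-C\epsilon\delta).$$

If the last parenthesis is positive, the supremum over $|k|\geq k_0$ is strictly less than $Q$. In that case $Q$ is determined by $|k|\le k_0$, where Eq. (26) applies. In either case $Q\le C\epsilon\delta$. With $\eta=\epsilon\ell$, it follows that

$$\int_{|k|\le1/\eta}|\hat d|\,dk\le C\epsilon\delta\left(\eta^{-1}+\epsilon^{-\alpha}\ell^\beta\right)\le C\delta/\ell . \tag{27}$$

Since $\nu$ is unbounded, we cannot invert the full transform, and we use a smoothing argument of Esseen type [14]. Let $\varphi$ be the probability density proportional to $x^{-4}\sin^4(x/4)$, and let $\varphi_\eta(x)=\varphi(x/\eta)/\eta$. Its transform vanishes for $|k|>1/\eta$, so Eq. (27) gives $|d*\varphi_\eta|\le C\delta/\ell$. In particular $\nu*\varphi_\eta\le C/\ell$, and every interval $I$ satisfies

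$$\int_I(\nu+L)\le C(|I|+\eta)/\ell . \tag{28}$$

Now fix $|y|\le\frac12$. By Eq. (6) the kernel of $\mathcal P$ is $\frac12\sum_\sigma f(u)|1-u|/|\sigma-y|$. Its part with $u>\frac12$ is at most $C\epsilon^\alpha$, and contributes at most $C\epsilon^\alpha$ to $\mathcal Pd(y)$.

Call the remaining part $J(z)$. It has integral at most 2. It consists of two monotone pieces of height at most $C/\epsilon$, so its total variation is at most $C/\epsilon$. Equation (28) then gives

$$\int|J(z+\zeta)-J(z)|\,|d(z)|\,dz\le \frac{C(|\zeta|+\eta)}{\epsilon\ell}.$$

Averaging over $\varphi_\eta(\zeta)$, we obtain

$$\Big|\int Jd\,\Big|\le2\sup|d*\varphi_\eta|+\frac{C\eta}{\epsilon\ell}\le C\delta/\ell .$$

Since $|R(y)|\le C\epsilon\delta/\ell$, Eq. (24) follows.

### D. Extension to the whole line

We construct a function $w=w_1+w_2$ that is strictly decreased by $\mathcal P$ away from the origin:

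$$w_1=\frac{\ell^\alpha(1+y^2)^{a/2}}{(M^2\ell^2+y^2)^{(1+\alpha)/2}},\qquad w_2=\epsilon^{\alpha+2a}\,r^{-a}\,1_{r\le\epsilon}.$$

Here $M\ge1$ is a constant to be chosen. For $|y|\ge3M\ell$ we have $w_1\asymp G(1+|y|)^a$, and

$$\frac{(yw_1)'}{w_1}\le1-\frac9{10}(1+\alpha)+a\le-\frac12 .$$

In that region Eq. (19) applies with $V=Cw_1$, and $\epsilon^\alpha h^{-\alpha}\le C\epsilon M^{-\alpha}$ provided $M\ell\le1$. Also $\int_{|z|\le1/2}w_1\le CM^{-\alpha}$. None of these constants depends on $M$. Equations (19), (21) and (22) give

$$\mathcal Pw_1-w_1\le-\tfrac12mw_1+C\epsilon M^{-\alpha}w_1+C\epsilon G\left(M^{-\alpha}+\ell^\alpha\Omega\right).$$

We fix $M$ large and then take $\epsilon$ small, obtaining

$$w_1-\mathcal Pw_1\ge c\,\epsilon G(1+|y|)^a-C\epsilon^{1+\beta}G\,r^{-a}. \tag{29}$$

The function $w_2$ compensates the last term. Consider its piece near $\sigma$. The operator $T_u^\sigma$ multiplies $|y-\sigma|^{-a}$ by $|1-u|^{a-1}$, and the mean of this factor under $f$ or $g$ tends to 1 as $\epsilon\to0$. Steps of the opposite sign have kernel at most $C/\epsilon$ on this piece, whose mass is $C\epsilon^{1+\alpha+a}$. Each sign has weight $\frac12$, so

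$$\max(\mathcal Pw_2,\mathcal Aw_2)\le\tfrac34\epsilon^{\alpha+2a}r^{-a}+C\epsilon^{\alpha+a}. \tag{30}$$

For $|y|>2$, Eq. (6) also gives directly

$$\mathcal Pw_2\le C\epsilon G\int w_2,\qquad \mathcal Aw_2\le C\rho G\int w_2 . \tag{31}$$

Note that $w_2\ge\epsilon^{\alpha+2a}r^{-a}-\epsilon^{\alpha+a}$ everywhere. Also $\epsilon G\ge c\epsilon^\alpha$ for $|y|\le2$, and $\epsilon G\asymp\epsilon^\alpha$ for $r\le\frac12$. We combine Eq. (29) with Eq. (30) for $|y|\le2$, and with Eq. (31) for $|y|>2$. Since $2a<\beta$, the result is

$$w-\mathcal Pw\ge c\,\epsilon G\left[(1+|y|)^a+\epsilon^{2a}r^{-a}\right],\qquad |y|\ge3M\ell . \tag{32}$$

Now $\ell^\alpha/\delta\le\ell^\beta\le\epsilon^{2a}$. By Eqs. (23), (24) and (32), there is a constant $C_1$ such that

$$|R|\le C_1\delta\,(w-\mathcal Pw)\quad\text{for }|y|\ge3M\ell,\qquad\quad |d|\le C_1\delta w\quad\text{for }|y|\le3M\ell .$$

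Let $v=\max(|d|-C_1\delta w,\,0)$. This function is integrable and vanishes for $|y|\le3M\ell$. Elsewhere, $|d|\le\mathcal P|d|+|R|$ implies $v\le\mathcal Pv$. The inequality thus holds everywhere, and since $\mathcal P$ preserves mass, $v=\mathcal Pv$ almost everywhere.

By uniqueness of the stationary law, $v$ is a multiple of $\nu$. But $\nu>0$ near the origin, by Eq. (24), while $v$ vanishes there. Hence $v=0$, that is,

$$|\nu-L|\le C_1\delta\,w . \tag{33}$$

### E. The sojourn in progress

It remains to apply $\mathcal A$. With $M$ fixed, $w_1\asymp G(1+|y|)^a$ on the whole line. Short sojourns contribute at most $Cw_1$ to $\mathcal Aw_1$, and long ones are bounded by Eqs. (21) and (22). Equations (30) and (31) bound $\mathcal Aw_2$. Therefore

$$|p-\mathcal AL|\le C_1\delta\,\mathcal Aw\le C\delta\,(1+|y|)\,G\,(1+\epsilon^\beta r^{-a}). \tag{34}$$

We now evaluate $\mathcal AL$. For $u\le h$ we have $T_uL=L+O(Gu/h)$, and so

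$$\int_0^hg\,T_uL\,du=L+O(G\epsilon^\beta h^{-\beta})=L+O(\ell G). \tag{35}$$

Long sojourns starting from $|z|>\frac12$ are bounded by Eq. (22). Consider those starting from $|z|\le\frac12$. If $|y|\le\ell$, their contribution is $O(\ell G)$ by Eq. (21), and so is $|y|L$.

If $|y|>\ell$, then $h\le|y|/4$. For $|z|\le h$ only $\sigma=\mathrm{sgn}\,y$ contributes, the cutoff is inactive, and

$$K_g=\tfrac12g(|y|)\,[1+O(|z|/h)].$$

The mass of $L$ on $|z|>h$ is $O(\ell/h)$, and Eq. (21) applies for $h<|z|\le\frac12$. The contribution is thus $\frac12g(|y|)+O(\rho G\ell/h)$. By Eq. (7), $\frac12g(|y|)=|y|L+O(\ell G)$.

Since $\rho/h\asymp1+|y|$, we find in both cases

$$\int_h^\infty g\,T_uL\,du=|y|L+O\big((1+|y|)\,G\,(\ell+\epsilon^\beta r^{-a})\big). \tag{36}$$

Equations (34)–(36) and $L\asymp G$ prove Eq. (17). Choosing $a=\beta^2/(4n)$ gives $\epsilon^\beta r^{-a}\le\ell$ for $r\ge\epsilon^n$. This is the upper bound in Eq. (18).

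### F. Optimality of the error

Let $E$ be the supremum in Eq. (18). By Eq. (17) the excluded windows carry mass $O(\epsilon)$, so

$$\|p-(1+|y|)L\|_1\le C(E+\epsilon).$$

The two functions have masses $1$ and $1+c\ell$. Therefore $E\ge c\ell$, and then $\|p-L\|_1\le CE$. It suffices to prove

$$\|p-L\|_1\ge c\,\epsilon/\ell^2-C\ell . \tag{37}$$

Take $\chi(y)=e^{-y^2/\ell^2}$ and $F(z)=\chi(z)-\langle\chi((1-\theta)z+\sigma\theta)\rangle$. Then $\int\chi R=\int Fd$.

Add and subtract $\langle\chi((1-\theta)z)\rangle$ in $F$. Averaging over $\sigma$ cancels the first-order shift, so

$$|F|+\ell|F'|\le C\left\langle\min(1,\theta^2/\ell^2)+\theta\right\rangle\le C\epsilon .$$

Using $\Pr(A>u)\le(\epsilon/u)^\beta$ and $\langle|Z|\rangle\le2$, we get

$$\Big|\int F(p-\nu)\Big|\le C\epsilon\left\langle\min\big(1,A|\sigma-Z|/\ell\big)\right\rangle\le C\epsilon\,(\epsilon/\ell)^\beta=C\epsilon\ell .$$

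Thus $|\int\chi R|\le C\epsilon(\|p-L\|_1+\ell)$.

On the other hand, Eq. (23) gives $|\int\chi R_1|\le C\epsilon\ell$, while

$$\int\chi R_0=\frac1{2\pi}\int_0^\infty du\,(f_0-f)\int dk\,\hat\chi\hat L\,(1-\cos ku)\ge\frac c{\ell^2}\int_0^\epsilon u^2(f_0-f)\,du\ge\frac{c\,\epsilon^2}{\ell^2}.$$

Here we used that the integrand is nonnegative. This proves Eq. (37), and hence Eq. (18).

## V. COMPARISON WITH WS AND TSALLIS STATISTICS

Equation (17) confirms the conclusion of Ref. [4] for $|x|\ll W/\gamma$, and shows that $\|p-L\|_1=O(\delta)$. Farther out, the WS density is too small by the factor $1+\gamma|x|/W$, which approaches 2 near $|x|=W/\gamma$.

The extra term comes from Eq. (36). It counts particles that are still performing a long sojourn when observed, and an approximation by instantaneous jumps omits them. Beyond $W/\gamma$ they dominate, and the decay of the density changes from $|x|^{-2-\beta}$ to $|x|^{-1-\beta}$. In particular, $\langle|x|\rangle$ is infinite at every feedback strength, although its WS value is finite.

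The densities of Eq. (1) are bounded, as are stable densities. By Eq. (13) the true density is unbounded near $\pm W/\gamma$ whenever equilibrium exists. No choice of $\gamma$ therefore produces an exact Tsallis or Lévy equilibrium.

The failure of Eq. (1) is not confined to these peaks. For weak feedback, suppose that $K^{-1}\le p_q/p\le K$ for all $r\ge\epsilon$. Matching at infinity forces $j/(q-1)=\alpha$, so $p_q(\ell)/p_q(\frac12)\le(2\ell)^{-\alpha}$. Equation (17) instead gives $p(\ell)/p(\frac12)\asymp\ell^{-1-\alpha}$. Hence $K\ge c\ell^{-1/2}$, which diverges as the feedback weakens.

For $\beta=\frac12$, the value simulated in Ref. [4], Eq. (10) reduces to $\zeta\tanh\zeta=1$ with $\zeta^2=1+1/\epsilon_c$. This gives $\epsilon_c\approx2.28$. The simulations have $\epsilon=2.5\times10^{-4}$, so an equilibrium exists there, including at large distances. The apparent escape reported in Ref. [4] is consistent with the slow filling of the outer tail, since the age of a sojourn cannot exceed the observation time.

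## VI. CONCLUDING REMARKS

The intermittent bath with feedback has three regimes. For $\gamma\beta\bar T<1$ the tail exponent is set by the bath alone. For $1<\gamma\beta\bar T<\epsilon_c$ it is set by repeated overshoots of the feedback, and depends on $\gamma$. For $\gamma\beta\bar T\ge\epsilon_c$ there is no equilibrium.

In the weak-feedback limit, Eq. (2) describes the center, the crossover and the far tail with a single expression that has no fitting parameters and an error of known order.

These results concern the fully dynamical model of Ref. [4], in which the velocity is held fixed during each sojourn. The dissipative Lévy walk, where friction acts continuously, is confined to $|x|\le W/\gamma$ and has the different edge behavior found in Ref. [8]. We have not derived the counterpart of Eq. (17) for that process.
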